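\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm: main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}

\title{A Short Proof of the Volume Growth Formula for the\\
$(\sigma,\rho)$-Power Constrained AWGN Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the geometric analysis by Jog and Anantharam of the AWGN
channel with a $(\sigma,\rho)$-power constraint. Their main theorem concerns the
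exponential growth rate $\ell(\nu)$ of the volume of the set of admissible codewords,
thickened by a noise ball of power $\nu$. It expresses $\ell$ through a generating
function of intrinsic volumes, and asserts that $\ell$ is continuous on $[0,\infty)$.
The known proof combines the Alexandrov--Fenchel inequalities with two applications of
the G\"artner--Ellis theorem. We give a short proof that uses neither. The generating
function is the Laplace transform of the volume of the thickened set. That volume is
log-concave in $\nu$, so a single tangent line recovers it from its transform up to a
factor linear in the dimension. We also deduce the capacity bounds and asymptotics, and
show that the low-noise error term is $O(\nu^{1/3})$ for every $\sigma$.
\end{abstract}

\section{Introduction}

Consider the additive white Gaussian noise (AWGN) channel $Y_i=X_i+Z_i$, where the $Z_i$
are i.i.d.\ $\cN(0,\nu)$ and independent of the input. Shannon \cite{shannon} found its
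capacity under an average power constraint, and Smith \cite{smith} characterized the
optimal input under a peak power constraint. A transmitter that harvests $\rho$ units of
energy per symbol, and can store up to $\sigma$ units, faces a constraint lying between
these two.

\begin{definition*}
For $\sigma\ge0$ and $\rho>0$, the set of admissible codewords of length $n$ is
\[
\cS_n=\cS_n(\sigma,\rho)=\Big\{x\in\R^n:\ \sum_{j=k+1}^{l}x_j^2\le\sigma+(l-k)\rho
\ \text{ whenever } 0\le k<l\le n\Big\}.
\]
\end{definition*}

The case $\sigma=0$ is Smith's problem. Ozel and Ulukus \cite{ozel} showed that an
unlimited battery yields Shannon's capacity, and Shaviv, Nguyen and \"Ozg\"ur
\cite{shaviv} approximated the capacity for a finite battery with random energy
arrivals. Our concern is the work of Jog and Anantharam \cite{ja}, who bounded the
capacity $C$ under the above constraint through the geometry of $\cS_n$. We describe
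their main theorem and our proof next. All logarithms are natural.

\subsection{Volume of the parallel body}

Write $B_n(r)$ for the Euclidean ball of radius $r$, and $\oplus$ for Minkowski
addition. The central quantity in \cite{ja} is
\begin{equation}\label{eq: ell}
\ell(\nu):=\limsup_{n\to\infty}\frac1n\log\Vol\big(\cS_n\oplus B_n(\sqrt{n\nu})\big),
\qquad \nu\ge0 .
\end{equation}
Its value $\ell(0)=:v(\sigma,\rho)$ is the growth rate of $\Vol(\cS_n)$. Let
$\mu_n(0),\dots,\mu_n(n)$ be the intrinsic volumes of $\cS_n$, and put
\begin{equation}\label{eq: gn}
g_n(t):=\frac1n\log\sum_{j=0}^n\mu_n(j)e^{jt},\qquad t\in\R .
\end{equation}
In Section \ref{section: volume} we prove the following result, which is
\cite[Theorem 8.1]{ja} for $\sigma>0$ and contains \cite[Theorem 7.1]{ja} for
$\sigma=0$.

\begin{mainthm}
The limit $\Lambda(t)=\lim_n g_n(t)$ exists and is finite for every $t$. With
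$\Lambda^*(x)=\sup_t\,[xt-\Lambda(t)]$, we have:
\begin{enumerate}
\item The function $\ell$ is continuous on $[0,\infty)$.
\item For every $\nu>0$,
$\displaystyle\ \ell(\nu)=\sup_{\theta\in[0,1]}
\Big[-\Lambda^*(1-\theta)+\frac\theta2\log\frac{2\pi e\nu}{\theta}\Big]$.
\end{enumerate}
\end{mainthm}

The proof in \cite{ja} finds the growth rate of every term in Steiner's formula. It
obtains a large deviations upper bound for $\mu_n$ from the G\"artner--Ellis theorem,
and a matching lower bound by applying that theorem to zero-padded products. It then
passes to uniform convergence using the Alexandrov--Fenchel inequalities. Continuity at
$\nu=0$ takes a further argument. The same large deviations method appears in
\cite{ja2}, and we know of no other proof of the theorem.

We never estimate an individual term. Instead we show directly that
\begin{equation}\label{eq: dual}
\ell(\nu)=\inf_{t\in\R}\big[\Lambda(t)-t+\pi\nu e^{2t}\big]\qquad\text{for all }\nu\ge0 .
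\end{equation}
Part 1 then holds because the right side is an infimum of increasing affine functions of
$\nu$, and part 2 is the first-order condition for the infimum. The only results we quote
are Steiner's formula, the Brunn--Minkowski inequality and Fekete's lemma, each of which
is also used in \cite{ja}. Section \ref{section: volume} and Appendix
\ref{appendix: volume} contain the whole proof.

Several of the ideas are borrowed. The subadditivity of $ng_n$ is from \cite{ja}. The
sum in \eqref{eq: gn} is the Wills functional of $e^t\cS_n$, and its integral
representation is due to Hadwiger \cite{hadwiger}; see also \cite{alonso}. The work
closest in spirit to ours is that of Lotz, McCoy, Nourdin, Peccati and Tropp
\cite{lotz}, who combine this representation with varentropy bounds for log-concave
densities to prove concentration of intrinsic volumes. That concavity makes a Chernoff
bound exponentially tight is a familiar principle, known in statistical mechanics as the
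equivalence of ensembles. Our contribution is to apply it to the volume of the parallel
body rather than to the intrinsic volumes.

\subsection{Bounds on capacity}

The purpose of Theorem \ref{thm: main} in \cite{ja} is to show that
\[
C=v(\sigma,\rho)-\tfrac12\log2\pi e\nu+o(1)\qquad\text{as }\nu\to0 .
\]
Section \ref{section: capacity} derives this, along with the capacity bounds and the
high-noise expansion, without assuming any result of \cite{ja}. It also bounds the
$o(1)$ term by $\frac32(\pi\nu/2\rho)^{1/3}$ for every $\sigma$; in \cite{ja} a rate is
obtained only for $\sigma=0$. For volume-based bounds under other input constraints, see
Favano et al.\ \cite{favano} and Merhav and Shamai \cite{merhav}.

\section{Volume of the parallel body}\label{section: volume}

We recall two classical facts about nonempty compact convex sets $K,L\subset\R^n$
\cite[Sections 4.2 and 7.1]{schneider}. \emph{Steiner's formula}, which defines the
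intrinsic volumes $\mu_j(K)\ge0$, reads
\begin{equation}\label{eq: steiner}
V_K(u):=\Vol\big(K\oplus B_n(\sqrt u)\big)
=\sum_{j=0}^n\mu_{n-j}(K)\,\frac{(\pi u)^{j/2}}{\Gamma(j/2+1)},\qquad u\ge0 .
\end{equation}
In particular, $\mu_0(K)=1$ and $\mu_n(K)=\Vol(K)$. The \emph{Brunn--Minkowski
inequality} reads
\begin{equation}\label{eq: bm}
\Vol\big(\lambda K\oplus(1-\lambda)L\big)\ge\Vol(K)^\lambda\Vol(L)^{1-\lambda},
\qquad 0<\lambda<1 .
\end{equation}
The sets $\cS_n$ are compact and convex, being bounded and defined by continuous convex
constraints. Directly from the definition,
\begin{equation}\label{eq: contain}
[-\sqrt\rho,\sqrt\rho]^n\subseteq\cS_n
\qquad\text{and}\qquad \cS_{m+n}\subseteq\cS_m\times\cS_n .
\end{equation}

\begin{theorem}\label{thm: main}
The limit $\Lambda(t)=\lim_n g_n(t)$ exists and is finite for every $t$. With
$\Lambda^*(x)=\sup_t\,[xt-\Lambda(t)]$, we have:
\begin{enumerate}
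\item The function $\ell$ is continuous on $[0,\infty)$.
\item For every $\nu>0$,
\begin{equation}\label{eq: main}
\ell(\nu)=\sup_{\theta\in[0,1]}
\Big[-\Lambda^*(1-\theta)+\frac\theta2\log\frac{2\pi e\nu}{\theta}\Big],
\end{equation}
where the second term is taken to be $0$ at $\theta=0$.
\end{enumerate}
Moreover, the $\limsup$ in \eqref{eq: ell} is a limit, and \eqref{eq: dual} holds.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $d(y,K)$ be the Euclidean distance from $y$ to $K$, and define
\[
W_K(s):=\int_{\R^n}e^{-s\,d(y,K)^2}\,dy,\qquad s>0 .
\]
We use two lemmas, valid for every nonempty compact convex $K\subset\R^n$. The first is
Hadwiger's identity, and the second inverts it approximately.

\begin{lemma}[Proof in Appendix \ref{proof: laplace}]\label{lemma: laplace}
For $s>0$,
\[
W_K(s)=\int_0^\infty se^{-sw}\,V_K(w)\,dw=\sum_{j=0}^n\mu_{n-j}(K)\,(\pi/s)^{j/2}.
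\]
\end{lemma}

\begin{lemma}[Proof in Appendix \ref{proof: tangent}]\label{lemma: tangent}
For $u\ge0$,
\[
V_K(u)\le\inf_{s>0}e^{su}\,W_K(s)\le e\,(1+n/2)\,V_K(u).
\]
\end{lemma}

\noindent\emph{Existence of $\Lambda$.}
Taking $s=\pi e^{2t}$ in Lemma \ref{lemma: laplace} gives
\begin{equation}\label{eq: Wg}
\frac1n\log W_{\cS_n}(\pi e^{2t})=g_n(t)-t .
\end{equation}
By \eqref{eq: contain}, we have
$d((y,y'),\cS_{m+n})^2\ge d(y,\cS_m)^2+d(y',\cS_n)^2$, and so
$W_{\cS_{m+n}}\le W_{\cS_m}W_{\cS_n}$. Hence $ng_n(t)$ is subadditive in $n$, and
Fekete's lemma shows that $g_n(t)\to\Lambda(t)=\inf_n g_n(t)$. Keeping only the term
$j=0$ or $j=n$ in \eqref{eq: gn}, we get
\begin{equation}\label{eq: lower}
\Lambda(t)\ge\max\big(0,\ t+\log2\sqrt\rho\,\big).
\end{equation}
Thus $\Lambda$ is finite. It is convex and nondecreasing, because each $g_n$ is.

\smallskip
\noindent\emph{Proof of \eqref{eq: dual}.}
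Fix $\nu\ge0$, and set
\[
F_n(t):=g_n(t)-t+\pi\nu e^{2t},\qquad F(t):=\Lambda(t)-t+\pi\nu e^{2t}.
\]
Lemma \ref{lemma: tangent} with $u=n\nu$, together with \eqref{eq: Wg}, says that
\[
0\le\inf_tF_n(t)-\frac1n\log\Vol\big(\cS_n\oplus B_n(\sqrt{n\nu})\big)
\le\frac{1+\log(1+n/2)}{n}.
\]
Since $F_n\ge F$ and $F_n\to F$ pointwise, we have $\inf_tF_n\to\inf_tF$. So the limit
in \eqref{eq: ell} exists and equals $\inf_tF$, which is \eqref{eq: dual}. It is finite
by \eqref{eq: lower}.

\smallskip
\noindent\emph{Part 1.}
By \eqref{eq: dual}, $\ell$ is an infimum of increasing affine functions of $\nu$. It is
therefore concave, hence continuous on $(0,\infty)$. It is also nondecreasing, so
\[
\lim_{\nu\to0_+}\ell(\nu)=\inf_{t}\inf_{\nu>0}\big[\Lambda(t)-t+\pi\nu e^{2t}\big]
=\inf_t\,[\Lambda(t)-t]=\ell(0).
\]

\noindent\emph{Part 2.}
Let $\nu>0$. For all $t\in\R$ and $\theta\in[0,1]$,
\[
-\Lambda^*(1-\theta)\stackrel{(a)}{\le}\Lambda(t)-(1-\theta)t
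\qquad\text{and}\qquad
\frac\theta2\log\frac{2\pi e\nu}{\theta}\stackrel{(b)}{\le}\pi\nu e^{2t}-\theta t .
\]
Here $(a)$ is the definition of $\Lambda^*$, and $(b)$ is $1+\log x\le x$ at
$x=2\pi\nu e^{2t}/\theta$ (it is trivial for $\theta=0$). The two right sides add up to
$F(t)$, so the supremum in \eqref{eq: main} is at most $\inf_tF=\ell(\nu)$.

Conversely, $F$ is convex and $F(t)\ge-t+\pi\nu e^{2t}$, so it attains its minimum at
some $t_0$. Put $\theta_0=2\pi\nu e^{2t_0}>0$. Minimality means that $1-\theta_0$ is a
subgradient of $\Lambda$ at $t_0$, and $\theta_0\le1$ because $\Lambda$ is
nondecreasing. At $(t_0,\theta_0)$ both $(a)$ and $(b)$ are equalities, which proves
\eqref{eq: main}.
\end{proof}

\begin{remark}
For $\sigma=0$, the set $\cS_n$ is the cube $[-A,A]^n$ with $A=\sqrt\rho$, and
$W_{\cS_n}(s)=(2A+\sqrt{\pi/s})^n$. Thus $\Lambda(t)=\log(1+2Ae^t)$ and
$-\Lambda^*(1-\theta)=H(\theta)+(1-\theta)\log2A$, where $H$ is the binary entropy.
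Differentiating in \eqref{eq: main} places the maximum at the root of
$(1-\theta)^2/\theta^3=2A^2/(\pi\nu)$ in $(0,1)$, as in \cite[Theorem 7.1]{ja}.
\end{remark}

\section{Bounding capacity}\label{section: capacity}

This section contains consequences of Theorem \ref{thm: main} and plays no part in its
proof. The capacity $C$ is the supremum of the rates achievable, with vanishing error
probability, by codes whose codewords lie in $\cS_n$. We abbreviate $v(\sigma,\rho)$ to
$v$. The following bounds are \cite[Theorems 3.2 and 6.1]{ja}.

\begin{theorem}\label{thm: bounds}
For every $\nu>0$,
\[
\frac12\log\Big(1+\frac{e^{2v}}{2\pi e\nu}\Big)\le C\le
\min\Big\{\ell(\nu)-\frac12\log2\pi e\nu,\ \ \frac12\log\Big(1+\frac\rho\nu\Big)\Big\}.
\]
\end{theorem}

\begin{proof}
For the $n$-letter formula and the lower bound we follow \cite{ja}. Let $C_n$ be the
supremum of $I(X^n;Y^n)=h(Y^n)-\frac n2\log2\pi e\nu$ over inputs supported on $\cS_n$.
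Fano's inequality gives $C\le\limsup_nC_n/n$.

Next, concatenate words of $\cS_n$, following each by $k=\lceil\sigma/\rho\rceil$ zeros.
A window that meets $p\ge1$ of the words, in $m$ positions altogether, has length at
least $m+(p-1)k$. Its energy is at most
$p\sigma+m\rho\le\sigma+(m+(p-1)k)\rho$, so the concatenation is admissible. The coding
theorem for memoryless channels, with input alphabet $\cS_n$, now gives
$C\ge C_n/(n+k)$. Hence $C=\lim_nC_n/n$.

For $X^n$ uniform on $\cS_n$, the entropy power inequality \cite{cover} gives
\[
e^{2h(Y^n)/n}\ge e^{2h(X^n)/n}+e^{2h(Z^n)/n}=\Vol(\cS_n)^{2/n}+2\pi e\nu ,
\]
and the lower bound follows.

For the upper bounds, let $X^n$ be any input supported on $\cS_n$, and let
$s=\pi e^{2t}$. Consider the probability density
$q(y)=e^{-s\,d(y,\cS_n)^2}/W_{\cS_n}(s)$. Then
\[
h(Y^n)\stackrel{(a)}{\le}E[-\log q(Y^n)]
\stackrel{(b)}{\le}\log W_{\cS_n}(s)+sn\nu=nF_n(t),
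\]
where $(a)$ is the nonnegativity of relative entropy, and $(b)$ holds because
$d(Y^n,\cS_n)\le\|Z^n\|$. Letting $n\to\infty$ and minimizing over $t$ gives the first
upper bound, by \eqref{eq: dual}. The second follows from
$E\|Y^n\|^2\le\sigma+n(\rho+\nu)$ and the maximum entropy property of the Gaussian.
\end{proof}

The density $q$ is a normalized maximum likelihood density. Its connection with
intrinsic volumes was pointed out by Mourtada \cite{mourtada}.

\begin{theorem}\label{thm: asymptotics}
The capacity has the following asymptotics.
\begin{enumerate}
\item As $\nu\to0$, we have $C=v-\frac12\log2\pi e\nu+\epsilon(\nu)$ with
$\epsilon(\nu)\to0$. In fact, for all $\nu>0$,
\[
0\le\epsilon(\nu)\le\frac32\Big(\frac{\pi\nu}{2\rho}\Big)^{1/3}.
\]
\item As $\nu\to\infty$, with $x=\rho/\nu$, we have
$C=\frac x2-\frac{x^2}4+\frac{x^3}6+O(x^4)$.
\end{enumerate}
\end{theorem}

Apart from the explicit bound on $\epsilon(\nu)$, this is \cite[Theorem 8.10]{ja}. The
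expansion there is misprinted, with $\rho/\nu$ in place of $\sqrt{\rho/\nu}$.

\begin{proof}[Proof of Theorem \ref{thm: asymptotics}]
1. Theorem \ref{thm: bounds} gives $0\le\epsilon(\nu)\le\ell(\nu)-\ell(0)$, which tends
to $0$ by Theorem \ref{thm: main}. Only the explicit rate needs the following lemma.

\begin{lemma}[Proof in Appendix \ref{proof: cube}]\label{lemma: cube}
If a compact convex set $K$ contains $[-A,A]^n$, with $A>0$, then
$W_K(s)\le\Vol(K)\big(1+\frac1{2A}\sqrt{\pi/s}\,\big)^n$ for all $s>0$.
\end{lemma}

With \eqref{eq: contain} and \eqref{eq: Wg}, the lemma gives
$\Lambda(t)-t\le v+e^{-t}/(2\sqrt\rho)$. Substituting this in \eqref{eq: dual} and
choosing $e^{-3t}=4\pi\nu\sqrt\rho$, we obtain
$\ell(\nu)\le v+\frac32(\pi\nu/2\rho)^{1/3}$.

\smallskip
2. Rescale so that $\nu=1$ and $\rho=x$. As in \cite{ja}, we use independent
equiprobable inputs $\pm\sqrt x$, which are admissible by \eqref{eq: contain}. Let $p$
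be the density of one output, and let $\varphi$ be the $\cN(0,1+x)$ density. The two
have the same second moment, so the rate achieved is
$\frac12\log(1+x)-D(p\|\varphi)$. Jensen's inequality gives
$D(p\|\varphi)\le\log\int p^2/\varphi$, and a Gaussian integral gives
\begin{align*}
\int\frac{p^2}{\varphi}&=\frac{1+x}{\sqrt{1+2x}}\cdot\frac{e^{x/(1+2x)}+e^{-x}}2\\
&=\Big(1+\frac{x^2}2-x^3\Big)\Big(1-\frac{x^2}2+x^3\Big)+O(x^4)=1+O(x^4).
\end{align*}
Together with Theorem \ref{thm: bounds}, this shows that
$C=\frac12\log(1+x)+O(x^4)$.
\end{proof}

\section{Conclusion}

We proved the formula for $\ell$, and its continuity, by recovering the volume of a
parallel body from its Laplace transform. The convergence of the individual intrinsic
volumes, an intermediate step in \cite{ja}, is bypassed and not reproved. The proof of
Theorem \ref{thm: main} applies unchanged to any compact convex sets $K_n\subset\R^n$
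with the following properties:
\begin{itemize}
\item $K_{m+n}\subseteq K_m\times K_n$ for all $m,n\ge1$;
\item $\Vol(K_n)\ge c^n$ for some $c>0$, which replaces $2\sqrt\rho$ in
\eqref{eq: lower}.
\end{itemize}
The concluding section of \cite{ja} asks what can be done when codewords cannot be
concatenated by zero-padding. Theorem \ref{thm: main} and the upper bound
$C\le\ell(\nu)-\frac12\log2\pi e\nu$ do not need that property. We used it only for
achievability.

\section*{Appendices}
\appendix

\section{Proofs for Section \ref{section: volume}}\label{appendix: volume}

\subsection{Proof of Lemma \ref{lemma: laplace}}\label{proof: laplace}

Write $e^{-s\,d(y,K)^2}=\int_0^\infty se^{-sw}\,\mathbf 1\{d(y,K)^2\le w\}\,dw$ and
integrate over $y$ to get the first equality. For the second, insert \eqref{eq: steiner}
and use $\int_0^\infty se^{-sw}w^{j/2}\,dw=\Gamma(j/2+1)\,s^{-j/2}$. \qed

\subsection{Proof of Lemma \ref{lemma: tangent}}\label{proof: tangent}

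The first inequality holds because $e^{s(u-d(y,K)^2)}\ge1$ on $K\oplus B_n(\sqrt u)$.
For $u=0$, the second follows by letting $s\to\infty$ in Lemma \ref{lemma: laplace}.

Now let $u>0$. By the convexity of $K$ and the concavity of the square root,
\[
\lambda\big(K\oplus B_n(\sqrt{w})\big)\oplus(1-\lambda)\big(K\oplus B_n(\sqrt{w'})\big)
\subseteq K\oplus B_n\big(\sqrt{\lambda w+(1-\lambda)w'}\,\big).
\]
So \eqref{eq: bm} shows that $\log V_K$ is concave on $(0,\infty)$. It therefore lies
below its tangent at $u$:
\[
V_K(w)\le V_K(u)\,e^{a(w-u)}\quad\text{for all }w>0,
\qquad\text{where } a=V_K'(u)/V_K(u).
\]
By \eqref{eq: steiner}, $V_K(u)$ is a nonnegative combination of the powers $u^{j/2}$
with $0\le j\le n$, so $0\le au\le n/2$. Choose $s=a+1/u$. Lemma \ref{lemma: laplace}
then gives
\[
e^{su}\,W_K(s)\le V_K(u)\,e^{(s-a)u}\int_0^\infty se^{-(s-a)w}\,dw
=e\,(1+au)\,V_K(u)\le e\,(1+n/2)\,V_K(u).
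\]
This completes the proof. \qed

\section{Proof for Section \ref{section: capacity}}

\subsection{Proof of Lemma \ref{lemma: cube}}\label{proof: cube}

We compare $W_K$ with the volume of the sum of $K$ and a cube. We believe this
comparison goes back to the early work on the Wills functional, and we claim no novelty
for it.

Let $R_1,\dots,R_n$ be independent with $P(R_i\ge r)=e^{-sr^2}$ for $r\ge0$, so that
$\bar r:=E R_i=\frac12\sqrt{\pi/s}$. Let $Q=\prod_i[-R_i,R_i]$. If $x$ is the point of
$K$ nearest to $y$, then
\[
e^{-s\,d(y,K)^2}=P(y-x\in Q)\le P(y\in K\oplus Q).
\]
Integrating over $y$ gives $W_K(s)\le E\Vol(K\oplus Q)$.

Adding a segment to a compact convex set lengthens each parallel chord by the length of
the segment. Thus $\Vol(K\oplus Q)$ is affine in each $R_i$ separately, and independence
gives
\[
E\Vol(K\oplus Q)=\Vol\big(K\oplus[-\bar r,\bar r]^n\big).
\]
Finally,
$K\oplus[-\bar r,\bar r]^n\subseteq K\oplus(\bar r/A)K=(1+\bar r/A)K$. \qed

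\begin{thebibliography}{99}

\bibitem{shannon}
C.~E. Shannon, ``A mathematical theory of communication,''
\emph{Bell Syst. Tech. J.}, vol.~27, pp.~379--423 and 623--656, 1948.

\bibitem{smith}
J.~G. Smith, ``The information capacity of amplitude- and variance-constrained scalar
Gaussian channels,'' \emph{Information and Control}, vol.~18, pp.~203--219, 1971.

\bibitem{ozel}
O.~Ozel and S.~Ulukus, ``Achieving AWGN capacity under stochastic energy harvesting,''
\emph{IEEE Trans. Inform. Theory}, vol.~58, pp.~6471--6483, 2012.

\bibitem{shaviv}
D.~Shaviv, P.-M. Nguyen, and A.~\"Ozg\"ur, ``Capacity of the energy harvesting channel
with a finite battery,'' arXiv:1506.02024, 2015.

\bibitem{ja}
V.~Jog and V.~Anantharam, ``A geometric analysis of the AWGN channel with a
$(\sigma,\rho)$-power constraint,'' arXiv:1504.05182, 2015.

\bibitem{ja2}
V.~Jog and V.~Anantharam, ``Intrinsic entropies of log-concave distributions,''
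arXiv:1702.01203, 2017.

\bibitem{hadwiger}
H.~Hadwiger, ``Das Wills'sche Funktional,'' \emph{Monatsh. Math.}, vol.~79,
pp.~213--221, 1975.

\bibitem{alonso}
D.~Alonso-Guti\'errez, M.~A. Hern\'andez Cifre, and J.~Yepes Nicol\'as, ``Further
inequalities for the (generalized) Wills functional,'' arXiv:1912.07993, 2019.

\bibitem{lotz}
M.~Lotz, M.~B. McCoy, I.~Nourdin, G.~Peccati, and J.~A. Tropp, ``Concentration of the
intrinsic volumes of a convex body,'' arXiv:1810.12412, 2018.

\bibitem{favano}
A.~Favano, M.~Ferrari, M.~Magarini, and L.~Barletta, ``A sphere packing bound for vector
Gaussian fading channels under peak amplitude constraints,'' arXiv:2111.13179, 2021.

\bibitem{merhav}
N.~Merhav and S.~Shamai, ``Volume-based lower bounds to the capacity of the Gaussian
channel under pointwise additive input constraints,'' arXiv:2510.04095, 2025.

\bibitem{schneider}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.
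Cambridge University Press, 2014.

\bibitem{cover}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed.
Wiley, 2006.

\bibitem{mourtada}
J.~Mourtada, ``Universal coding, intrinsic volumes, and metric complexity,''
arXiv:2303.07279, 2023.

\end{thebibliography}

\end{document}
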